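# Sum-of-Squares Cannot Prove Monotone Circuit Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Sum-of-Squares (SoS) proof system cannot efficiently prove any superpolynomial lower bound on monotone circuit size. For every monotone function $f$ on $n$ bits and every $s\ge \mathrm{poly}(n)$, proving that $f$ has no monotone circuit of size $s$ requires degree $\Omega(s^{1/5-\varepsilon})$ and size $\exp(\Omega(s^{1/9-\varepsilon}))$. In particular, Razborov's lower bound for clique has no efficient SoS proof. This answers a question of Austrin and Risse, whose monotone results were confined to slice functions. The same bounds hold for general circuits and all Boolean functions.

The degree bound holds even if the proof may apply arbitrary functions to the truth tables of individual gates at no cost. Such proofs establish every true *formula* size lower bound in constant degree, so the obstacle is the reuse of gates. Our main tool is a pseudo-expectation under which a binary tree with $2^n$ leaves fits into a graph of polynomial size.

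## 1 Introduction

The minimum circuit size problem (MCSP) takes the truth table of a function $f:\{0,1\}^n\to\{0,1\}$ and a number $s$, and asks whether $s$ gates suffice to compute $f$. A certificate for a negative answer is a circuit lower bound. Razborov [Raz98] proposed to study such certificates in proof complexity. One writes a formula $\mathrm{Circuit}_s(f)$, of length $\mathrm{poly}(s,n)\cdot 2^n$, claiming that $f$ has a circuit of size $s$, and asks how hard it is to refute. A lower bound rules out both a family of algorithms for MCSP and a family of methods for proving circuit lower bounds.

Such bounds are known for Resolution [Raz04a, Raz04b], for Polynomial Calculus [Raz98, Raz15, GGRT26], and for Resolution over narrow DNFs [Raz15]. These systems are poor at counting, and several of the proofs exploit this through the pigeonhole principle. The Sum-of-Squares system can count. It proves the pigeonhole principle in constant degree [GHP02], underlies many semidefinite programming algorithms, and has low-degree proofs of analytic facts such as hypercontractivity [BBH+12].

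Austrin and Risse [AR23] gave the first SoS lower bounds for $\mathrm{Circuit}_s(f)$. By hiding an expanding system of parity constraints inside the circuit, they showed that degree $\Omega(s^{1-\varepsilon})$ is needed for every $f$ once $s\ge\mathrm{poly}(n)$. They also obtained size bounds for functions that a small errorless circuit computes on all but a few inputs. They left open a size bound for all functions; see also [KPS26].

These results concern lower bounds that nobody knows how to prove for explicit functions. Monotone circuits offer a sharper test, since here we do have proofs. Razborov [Raz85] showed that clique requires monotone circuits of superpolynomial size, and Alon and Boppana [AB87] made the bound exponential. The argument is combinatorial and has been formalized in weak theories of arithmetic [Raz95, MP20]. Can SoS reproduce it?

The parity construction needs negations. Austrin and Risse could supply them only for slice functions, whose monotone and general complexities are polynomially related [Ber82]. This leaves out every explicit function with a known superpolynomial monotone lower bound. They asked whether their result extends beyond slices, or whether SoS does prove some monotone lower bounds.

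Closest in spirit is recent work of Kunisky and Yu [KY26], who show that SoS needs high degree to prove certain known rank-based lower bounds over the reals. Their systems have unbounded real variables. They note that adding Boolean axioms to their basic system, with the identity matrix as target, makes it refutable in constant degree.

### 1.1 Our Results

We show that SoS fails for every monotone function. Let $\mathrm{Circuit}^{\mathrm{mon}}_s(f)$ be the formula claiming that $f$ has a monotone circuit of size $s$.

Each variable of this formula belongs to one gate, and describes either its wiring or its value on some input. The *gate degree* of a polynomial is the largest number of gates whose variables occur in a single monomial. It is at most the degree, and it can be far smaller: any function of the whole truth table of one gate has gate degree at most 1.

**Theorem 1.1.** *There is a constant $C$ such that the following holds. Let $n\ge1$, $d\ge 2$ and $s\ge Cn^2d^5\log^2 d$, and let $f:\{0,1\}^n\to\{0,1\}$ be monotone. Then every SoS refutation of $\mathrm{Circuit}^{\mathrm{mon}}_s(f)$ has gate degree, and hence degree, greater than $d$.*

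We also bound the number of monomials, with no restriction on degree or coefficients.

**Theorem 1.2.** *There is a constant $C$ such that the following holds. Let $n\ge1$, $d\ge 2$ and $s\ge Cn^3d^9\log^4 d$, and let $f:\{0,1\}^n\to\{0,1\}$ be monotone. Then every SoS refutation of $\mathrm{Circuit}^{\mathrm{mon}}_s(f)$ has size at least $(4/3)^{d/2}$.*

Thus for every $\varepsilon>0$ there is a $c$ such that, for $s\ge n^c$, the degree is $\Omega_\varepsilon(s^{1/5-\varepsilon})$ and the size is $\exp(\Omega_\varepsilon(s^{1/9-\varepsilon}))$. Already for $s=n^{13}$ there are no refutations of size polynomial in the length of the formula.

For example, let $f$ be the clique function on $N$ vertices and let $s=2^{N^{1/4}}$. For a suitable clique size and large $N$, the formula is unsatisfiable by [AB87]. It has length $2^{O(N^2)}$, and every SoS refutation has size $2^{2^{\Omega(N^{1/4})}}$.

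The construction carries over to general circuits.

**Theorem 1.3.** *Theorems 1.1 and 1.2 also hold for $\mathrm{Circuit}_s(f)$ and every Boolean function $f$.*

Here the size bound needs no assumption on $f$. For ordinary degree, our exponent $1/5-\varepsilon$ is weaker than the exponent $1-\varepsilon$ of [AR23] in the cases covered there.

Finally, proofs of small gate degree are far from trivial. Let $\mathrm{Formula}_s(f)$ be $\mathrm{Circuit}_s(f)$ together with axioms saying that each gate feeds at most one wire.

**Proposition 1.4.** *If $f$ has no formula with at most $s$ gates, then $\mathrm{Formula}_s(f)$ has an SoS refutation of gate degree at most 3. The same holds in the monotone case.*

Measured by gate degree, then, SoS proves every true formula lower bound and no superpolynomial circuit lower bound.

### 1.2 Overview of Proof Techniques

**A tree in a small graph.** Every monotone function has a monotone circuit shaped like the complete binary tree, with one node for each prefix $\sigma$ of the input. We convince SoS that this tree fits into a layered graph with few *cells*. Each cell carries a label $\sigma$ and points to cells of the next layer that carry the labels of its children.

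Hiding a large tree in a small graph is the idea behind the Resolution lower bound of Atserias and Müller [AM20]. It is closely tied to weak pigeonhole principles [dRGN+21, LLR24], which SoS can prove. To keep SoS from counting the leaves, we stretch every edge of the tree into a path that is longer than the degree.

**Negative counts.** We fill each layer by shuffling an urn that holds $m_\sigma$ tokens with label $\sigma$. One of these, the *leader*, receives all pointers to that label. There is no room for most labels, so almost all $m_\sigma$ are zero. We put their leaders into the urn anyway, and cancel each of them by $-1$ further tokens. This makes sense through falling factorials, as in Grigoriev's lower bound for knapsack [Gri01]. All axioms then hold in low degree, whatever the counts are.

**Positivity.** For fixed counts, squares can have negative expectation. SoS can follow a pointer to a leader, ask how many other cells share its label, and get the answer $-1$. We therefore choose random counts, which are large on a small random subtree and zero elsewhere.

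Because of the long paths, a proof can reach only labels in the subtree or adjacent to it. An adjacent label contributes a small negative weight. Adding it to the subtree costs a constant factor in probability and gives a large positive weight. A low-degree polynomial cannot concentrate at the count zero, so the positive weight wins.

A similar comparison at a single point appears in Potechin's work on the ordering principle [Pot20], and our symmetry reduction follows [GP04, RSST18, Pot19]. The new ingredient is the random subtree, which handles exponentially many labels at once.

**Size.** We fix the wiring of the circuit, duplicate every gate, and turn a random member of each pair into a random constant. This kills monomials that involve many gates. Restrictions of this type go back to relativization [DR03].

### 1.3 Organization

Section 2 contains the preliminaries. Section 3 defines the pseudo-expectation, and Section 4 proves that it is positive. Sections 5 and 6 prove the lower bounds for monotone and general circuits. Section 7 proves Proposition 1.4, and Section 8 lists open problems. Appendix A treats the CNF encoding.

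## 2 Preliminaries

We write $[w]=\{1,\dots,w\}$ and $x^{\underline j}=x(x-1)\cdots(x-j+1)$. The symbol $\log$ denotes the binary logarithm, and $\varnothing$ is the empty string.

### 2.1 Sum of Squares

We follow the conventions of [AR23]. A system of equations $p_i=0$ has a twin $\bar x$ for each variable $x$, and includes the axioms $x^2-x$, $\bar x^2-\bar x$ and $1-x-\bar x$. An *SoS refutation* is a polynomial identity
$$\sum_i h_ip_i+\sum_j q_j^2=-1 .$$
Its *degree* is the largest degree of a summand. Its *size* is the total number of monomials in the $h_i$ and $q_j$. Its *gate degree* is the largest gate degree of any $h_i$ or $q_j$.

### 2.2 The Circuit Size Formula

We use the encoding of [AR23]. Gates are numbered $1,\dots,s$ in topological order, and each has two wires $j\in\{1,2\}$. The variables belonging to gate $v$ are the following.

- $\mathsf{IsNeg}(v)$, $\mathsf{IsOr}(v)$ and $\mathsf{IsAnd}(v)$ give its operation.
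- $\mathsf{IsFromConst}(v,j)$, $\mathsf{IsFromInput}(v,j)$ and $\mathsf{IsFromGate}(v,j)$ give the kind of source of wire $j$.
- $\mathsf{ConstantValue}(v,j)$, $\mathsf{IsInput}(v,j,i)$ for $i\in[n]$, and $\mathsf{IsGate}(v,j,u)$ for $u<v$ identify the source.
- $\mathsf{In}_\alpha(v,j)$ and $\mathsf{Out}_\alpha(v)$ give the values on input $\alpha\in\{0,1\}^n$.

The *structure axioms* say that each gate has exactly one operation, and that each wire selects exactly one kind, one index $i$ and, if $v>1$, one index $u$. They also say that the wires of gate 1 do not come from gates, a condition we make explicit. The *wire axioms* are
$$\begin{aligned}
\mathsf{IsFromConst}(v,j)\,\big(\mathsf{In}_\alpha(v,j)-\mathsf{ConstantValue}(v,j)\big)&=0,\\
\mathsf{IsFromInput}(v,j)\,\mathsf{IsInput}(v,j,i)\,\big(\mathsf{In}_\alpha(v,j)-\alpha_i\big)&=0,\\
\mathsf{IsFromGate}(v,j)\,\mathsf{IsGate}(v,j,u)\,\big(\mathsf{In}_\alpha(v,j)-\mathsf{Out}_\alpha(u)\big)&=0 .
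\end{aligned}$$
The *gate axioms* are
$$\begin{aligned}
\mathsf{IsNeg}(v)\,\big(\mathsf{Out}_\alpha(v)-\overline{\mathsf{In}_\alpha(v,1)}\big)&=0,\\
\mathsf{IsOr}(v)\,\big(\mathsf{Out}_\alpha(v)-1+\overline{\mathsf{In}_\alpha(v,1)}\cdot\overline{\mathsf{In}_\alpha(v,2)}\big)&=0,\\
\mathsf{IsAnd}(v)\,\big(\mathsf{Out}_\alpha(v)-\mathsf{In}_\alpha(v,1)\cdot\mathsf{In}_\alpha(v,2)\big)&=0 .
\end{aligned}$$
The *output axioms* are $\mathsf{Out}_\alpha(s)=f(\alpha)$. Setting every $\mathsf{IsNeg}(v)$ to 0 gives $\mathrm{Circuit}^{\mathrm{mon}}_s(f)$.

### 2.3 A Polynomial Inequality

For an integer $r\ge1$, put
$$K=2(r+1)^2,\qquad M_0=128\,r\ln K,\qquad M=KM_0 .\tag{1}$$
Let $\nu$ be the probability distribution on $[M_0,M]$ with density $1/(x\ln K)$.

**Lemma 2.1.** *If $g$ is a real polynomial of degree at most $r$ and $y\in[0,M]$, then*
$$g(y)^2\ \le\ \frac{\ln K}{M_0}\,\mathbb E_{x\sim\nu}\big[x\,g(x)^2\big]\ \le\ K\ln K\cdot\mathbb E_{x\sim\nu}\big[g(x)^2\big].$$

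*Proof.* Let $A$ be the maximum of $g^2$ on $[0,M]$. The $j$th orthonormal Legendre polynomial for the uniform distribution on $[0,M]$ has absolute value at most $\sqrt{2j+1}$ there. Expanding $g$ in this basis and applying Cauchy–Schwarz gives
$$A\le\frac{(r+1)^2}{M}\int_0^M g^2=\frac1{2M_0}\int_0^Mg^2\le\frac A2+\frac1{2M_0}\int_{M_0}^Mg^2 .$$
Hence $A\le M_0^{-1}\int_{M_0}^M g^2$, which is the first inequality. The second follows from $x\le KM_0$. ∎

For multivariate polynomials we apply the lemma to one coordinate at a time.

### 2.4 Signed Urns

Let $U$ be a finite set of positions. Consider a finite set of tokens $\theta$, with real *counts* $a(\theta)$ that sum to $|U|$. For an assignment $\omega$ of tokens to positions, let $N_\theta(\omega)$ be the number of positions that get $\theta$. The *urn* with counts $a$ is the signed measure that gives $\omega$ the weight
$$\frac1{|U|!}\prod_\theta a(\theta)^{\underline{N_\theta(\omega)}} .$$
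If the counts are nonnegative integers, this is a uniformly random shuffle. We write $L[F]$ for the weighted sum of a function $F$.

A *pattern* of size $j$ is the indicator that $j$ given positions get given tokens. A function has *token degree* at most $j$ if it is a linear combination of patterns of size at most $j$.

**Lemma 2.2.**

1. *If a pattern $F$ of size $j$ prescribes each token $\theta$ at $j_\theta$ positions, then $L[F]=\prod_\theta a(\theta)^{\underline{j_\theta}}\big/|U|^{\underline j}$. In particular $L[1]=1$.*
2. *If $F$ has token degree less than $|U|$, then $L[N_\theta F]=a(\theta)L[F]$.*
3. *Let $\theta\ne\theta'$ satisfy $a(\theta)+a(\theta')=0$. Let $F$ be a pattern using neither token, and let $G$ indicate that a nonempty set of other positions all get $\theta$ or $\theta'$. Then $L[FG]=0$.*

*Proof.* Item 1 holds for $j=|U|$ by definition. It follows for smaller $j$ by summing over the token at one more position, since $\sum_\theta(a(\theta)-j_\theta)=|U|-j$.

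For item 2 we may assume that $F$ is a pattern, of size $j$. Its own positions contribute $j_\theta L[F]$. By item 1, each of the other $|U|-j$ positions contributes $L[F]\,(a(\theta)-j_\theta)/(|U|-j)$.

For item 3, suppose that $G$ concerns $i\ge1$ positions. By item 1 and Vandermonde's identity, $L[FG]$ has the factor
$$\sum_e\binom ie a(\theta)^{\underline e}\,a(\theta')^{\underline{i-e}}=(a(\theta)+a(\theta'))^{\underline i}=0.\qquad∎$$

We will use products of urns, to which the lemma applies factor by factor.

## 3 On Trees and Arrangements

Fix $n\ge1$ and $d\ge2$. Let $r=3d$, define $K,M_0,M$ by (1), and put
$$\ell=5d,\qquad T=n\ell,\qquad k=\lceil C_0\,rn\log r\rceil,\qquad w=\lceil4kM\rceil .$$
Here $C_0\geq 3$ is a large absolute constant, fixed in Lemma 4.2. Note that $w=O(nd^4\log^2d)$ and $w>20d$. The latter bound justifies all our uses of Lemma 2.2(2).

**The stretched tree.** There are layers $t=0,\dots,T$. The *labels* of layer $t$ are the binary strings of length $\lceil t/\ell\rceil$. A *node* is a pair $(t,\sigma)$, where $\sigma$ is a label of layer $t$.

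A layer $t<T$ is *branching* if $\ell$ divides $t$. For $b\in\{0,1\}$ and a node $(t,\sigma)$ with $t<T$, let $\sigma^{(b)}=\sigma b$ if $t$ is branching, and $\sigma^{(b)}=\sigma$ otherwise. The children of $(t,\sigma)$ are the nodes $(t+1,\sigma^{(b)})$. Thus each nonempty label occupies a path of $\ell$ nodes.

**Arrangements.** Layer 0 has a single *cell*, the root, whose label is always $\varnothing$. Each layer $t\ge1$ has $w$ cells $(t,u)$, for $u\in[w]$. The tokens of such a layer are a blank $\bot$ and, for each of its labels $\sigma$, a *leader* $\sigma^*$ and a *follower* $\sigma^\circ$. Both of these have label $\sigma$.

An *arrangement* gives a token to every cell other than the root, using each leader at most once per layer. Let $\Omega$ be the set of arrangements.

**Definition 3.1.** The *state* of a cell in an arrangement is its label, or $\bot$ if it is blank. If the cell lies in a layer $t<T$ and has a label $\sigma$, the state also includes two *pointers*. Pointer $b$ is the position of the leader of $\sigma^{(b)}$ in layer $t+1$, or $\infty$ if that leader is absent. A state is *complete* if it has no pointer equal to $\infty$.

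A *cell function* is a real function on $\Omega$ that depends only on the state of one cell. It is *null* if it vanishes whenever this state is complete. Let $V_j$ be the span of all products of at most $j$ cell functions.

A state does not record whether the cell itself holds a leader or a follower. This is essential for Claim 3.4.

If all states were complete, then all $2^n$ labels would occur in the last layer, which is impossible when $w<2^n$. Our main lemma says that SoS cannot see this.

**Lemma 3.2.** *There is a linear functional $\widetilde{\mathbb E}$ on functions $\Omega\to\mathbb R$ such that*

1. $\widetilde{\mathbb E}[1]=1$,
2. *$\widetilde{\mathbb E}[pF]=0$ for every null $p$ and every $F\in V_d$, and*
3. *$\widetilde{\mathbb E}[q^2]\ge0$ for every $q\in V_d$.*

We now define the functional. Let $m=(m_\sigma)$ be a real vector indexed by the nonempty strings of length at most $n$. In each layer $t\ge1$, take the urn with counts
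$$a(\sigma^*)=1,\qquad a(\sigma^\circ)=m_\sigma-1,\qquad a(\bot)=w-\sum_{|\sigma|=\lceil t/\ell\rceil}m_\sigma .$$
Let $L_m$ be the product of these urns. It is supported on $\Omega$, because $1^{\underline2}=0$.

A *subtree* is a prefix-closed set $S$ of strings of length at most $n$ that contains $\varnothing$. Let $\mathcal S$ be the family of subtrees with at most $k$ elements. We write $m\sim S$ if the $m_\sigma$ with $\sigma\in S\setminus\{\varnothing\}$ are drawn independently from $\nu$ and all other coordinates are zero. Define
$$\widetilde{\mathbb E}[F]=\frac{\sum_{S\in\mathcal S}8^{-|S|}\;\mathbb E_{m\sim S}\,L_m[F]}{\sum_{S\in\mathcal S}8^{-|S|}} .\tag{2}$$

Item 1 of Lemma 3.2 is immediate. Item 2 follows from the next claim.

**Claim 3.3.** *Functions in $V_j$ have token degree at most $3j$. Moreover, $L_m[pF]=0$ for every $m$, every null $p$ and every $F\in V_\ell$.*

*Proof.* Let $N_{t,\theta}$ count the cells of layer $t$ with token $\theta$. On $\Omega$, the indicator of a state is a product of at most three factors of token degree at most 1. One specifies the label. Each pointer contributes either the indicator that a given cell holds a given leader $\tau^*$ or, if the pointer is $\infty$, the factor $1-N_{t+1,\tau^*}$. This proves the first statement.

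A null function is a linear combination of indicators of incomplete states, and each of these has a factor of the last kind. Since $a(\tau^*)=1$, Lemma 2.2(2) gives the second statement. ∎

The long paths ensure that labels far from the support of $m$ contribute nothing. Write $S^+=S\cup\{\sigma0,\sigma1:\sigma\in S\}$.

**Claim 3.4.** *Let $m$ be supported on a subtree $S$, and let $\sigma\notin S^+$. If $G$ indicates that a given cell has label $\sigma$, then $L_m[FG]=0$ for all $F\in V_{\ell-1}$.*

*Proof.* The function $FG$ is a linear combination of products $E$ of at most $\ell$ state indicators, one of which has label $\sigma$. By Claim 3.3 we may assume that all these states are complete. Then $E$ is a conjunction of requirements of two kinds: that a cell has a given label, and that a cell holds a given leader. We may assume that no two requirements conflict at a cell.

Say that $E$ *mentions* the node $(t,\tau)$ if one of its states belongs to a cell of layer $t$ and has label $\tau$. Start at a mentioned node with label $\sigma$, and move to the parent as long as the parent is also mentioned. We stop after at most $\ell-1$ steps, at some node $(t,\tau)$.

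Hence $\tau$ is either $\sigma$ or $\sigma$ with its last bit removed. Neither string lies in $S$, so $t\ge1$ and $m_\tau=0$.

The parent of $(t,\tau)$ is not mentioned, so no pointer in $E$ refers to $\tau^*$ in layer $t$. The only requirement that $E$ places on $\tau^*$ and $\tau^\circ$ in this layer is that each cell of some nonempty set holds one of them. Their counts sum to $m_\tau=0$. Expand all other requirements into patterns and apply Lemma 2.2(3) to obtain $L_m[E]=0$. ∎

## 4 Positivity

This section proves item 3 of Lemma 3.2. The group $\Gamma=(\mathrm{Sym}_w)^T$ acts on $\Omega$ by permuting the cells within each layer. It preserves $V_d$ and $\widetilde{\mathbb E}$. For a set $I$ of non-root cells, let $\Gamma_I$ be the subgroup that fixes every cell of $I$.

**Lemma 4.1.** *If $\widetilde{\mathbb E}[q^2]<0$ for some $q\in V_d$, then this also holds for some $\Gamma_I$-invariant $q\in V_d$ with $|I|\le r$.*

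*Proof.* Give $V_d$ the standard inner product of $\mathbb R^\Omega$. The self-adjoint operator representing the form $\widetilde{\mathbb E}[qq']$ commutes with $\Gamma$. So does the orthogonal projection $\Pi$ onto the sum of its negative eigenspaces, and $\Pi\ne0$ by assumption.

Products of at most $d$ state indicators span $V_d$, so $\Pi E\ne0$ for one such product $E$. Let $I$ consist of the non-root cells of these states and the targets of their finite pointers. Then $|I|\le3d$, and $E$ is $\Gamma_I$-invariant. Take $q=\Pi E$. ∎

The next inequality is the heart of the proof.

**Lemma 4.2.** *Let $\kappa$ assign tokens to at most $r$ cells, using no leader twice in a layer. Let $\Lambda$ be the set of labels in $\kappa$, and let $W(m)$ be the value of $L_m$ on the pattern $\kappa$. Then every real polynomial $g(m)$ of degree at most $r$ satisfies*
$$\sum_{S\in\mathcal S:\ \Lambda\subseteq S^+}J(S)\ \ge\ 0,\qquad\text{where }\ J(S)=8^{-|S|}\,\mathbb E_{m\sim S}\big[W(m)\,g(m)^2\big].$$

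*Proof.* Let $\Phi\subseteq\Lambda$ be the set of labels that occur on followers in $\kappa$. Suppose that $\kappa$ has $e_{t,\sigma}$ followers with label $\sigma$ in layer $t$, and put $e_\sigma=\sum_te_{t,\sigma}$. By Lemma 2.2(1), up to a positive constant that we omit,
$$W(m)=D(m)\prod_{\sigma\in\Phi}P_\sigma(m_\sigma),\qquad P_\sigma(x)=\prod_t(x-1)^{\underline{e_{t,\sigma}}} .$$
The polynomial $D$ has one affine factor for each blank in $\kappa$.

If $m\sim S$ with $S\in\mathcal S$, then $\sum_\sigma m_\sigma\le kM\le w/4$. As $r\le w/4$, every factor of $D(m)$ lies in $[w/2,w]$.

For $x\in[M_0,M]$, every linear factor of $P_\sigma(x)$ is at least $x/2\ge r$. Also $|P_\sigma(0)|\le e_\sigma!\le r^{e_\sigma-1}$. Hence
$$1\le|P_\sigma(0)|,\qquad \frac x2\,|P_\sigma(0)|\ \le\ P_\sigma(x)\ \le\ M^{e_\sigma}\qquad\text{for }x\in[M_0,M].\tag{3}$$

Consider the subtrees that appear in the sum. Call such an $S$ *safe* if $\Phi\subseteq S$. In that case $W(m)>0$ for $m\sim S$, so $J(S)\ge0$. Let $Q$ be the sum of $J(S)$ over all safe $S$. We split the unsafe subtrees into two classes and show that each class contributes at most $Q/2$ in absolute value.

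*Unsafe subtrees with $|S|\le k-r$.* Let $B=\Phi\setminus S$, which is nonempty. Since $B\subseteq S^+$, the set $S'=S\cup B$ is a subtree. It has at most $k$ elements and is safe.

Given $m\sim S$, obtain $m'\sim S'$ by drawing the coordinates in $B$ from $\nu$. By Lemma 2.1,
$$g(m)^2\le\Big(\frac{\ln K}{M_0}\Big)^{|B|}\ \mathbb E\Big[g(m')^2\prod_{\sigma\in B}m'_\sigma\ \Big|\ m\Big].$$
Each factor of $D(m)$ exceeds the corresponding factor of $D(m')$ by at most $|B|M$. Therefore
$$\frac{D(m)}{D(m')}\le\Big(1+\frac{2|B|M}{w}\Big)^r\le e^{|B|r/(2k)}\le2^{|B|}.$$
Together with (3), this gives $|W(m)|\prod_{\sigma\in B}m'_\sigma\le4^{|B|}\,W(m')$. Accounting for the factor $8^{-|S|}$, we get
$$|J(S)|\le\Big(\frac{32\ln K}{M_0}\Big)^{|B|}J(S')=(4r)^{-|B|}\,J(S') .$$
The pair $(S',B)$ determines $S$, and $B$ is a nonempty subset of $\Phi$. So this class contributes at most
$$\Big(\big(1+\tfrac1{4r}\big)^r-1\Big)Q\le(e^{1/4}-1)\,Q\le Q/2 .$$

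*Unsafe subtrees with $|S|>k-r$.* There may be no room to add labels, so we compare with much smaller subtrees. Fix an outcome of $m\sim S$. For a set $A$ of labels, let $m|_A$ be $m$ with all coordinates outside $A$ set to zero. Each monomial of $g$ has at most $r$ variables, so inclusion–exclusion gives
$$g(m)=\sum_{\substack{A'\subseteq S\setminus\{\varnothing\}\\ |A'|\le r}}\ \sum_{A\subseteq A'}(-1)^{|A'\setminus A|}\,g(m|_A).$$
There are at most $(3k)^r$ terms. Hence some $A$ with $|A|\le r$ satisfies $g(m)^2\le(3k)^{2r}g(m|_A)^2$.

Let $S_A$ be the smallest subtree containing $A\cup\Lambda$. It has at most $3rn\le k$ elements and is safe. The vector $m|_A$ is supported on $S_A$ and has its entries in $[0,M]$. By Lemma 2.1,
$$g(m|_A)^2\le(K\ln K)^{3rn}\;\mathbb E_{m'\sim S_A}\big[g(m')^2\big].$$
By (3) and the bounds on $D$, we also have $|W(m)|\le(2M)^r\,W(m')$ for every outcome of $m'\sim S_A$. Since $J(S_A)\le Q$, it follows that
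$$|W(m)|\,g(m)^2\le RQ,\qquad\text{where }\ R=(3k)^{2r}(2M)^r(8K\ln K)^{3rn}.$$
Thus $|J(S)|\le8^{-|S|}RQ$.

The number of subtrees with $j$ elements is at most the $j$th Catalan number, and so at most $4^j$. This class therefore contributes at most
$$RQ\sum_{j>k-r}2^{-j}=2^{r-k}RQ .$$
Finally, $\log R=O(r\log k+rn\log r)$. For a sufficiently large absolute constant $C_0$, our choice of $k$ gives $2^{r-k}R\le1/2$. ∎

*Proof of Lemma 3.2(3).* By Lemma 4.1, we may assume that $q\in V_d$ is $\Gamma_I$-invariant with $|I|\le r$. Let $\kappa$ range over the assignments of tokens to $I$ that use no leader twice in a layer. Write $W_\kappa(m)$ and $\Lambda_\kappa$ for the objects in Lemma 4.2.

Let $L_{m,\kappa}$ be the signed measure that agrees with $\kappa$ on $I$ and fills the remaining cells from urns. The counts of these urns are those of $L_m$, less the tokens used by $\kappa$. The identity $x^{\underline{i+j}}=x^{\underline i}(x-i)^{\underline j}$ shows that
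$$L_m[\mathbf 1_\kappa F]=W_\kappa(m)\,L_{m,\kappa}[F]\qquad\text{for all }F .$$

Let $N'_{t,\theta}$ count the cells of layer $t$ outside $I$ that hold $\theta$. Write $q$ as a combination of patterns of size at most $r$, and average over $\Gamma_I$. On arrangements that extend $\kappa$, the average of a pattern is a constant times a product of falling factorials of the $N'_{t,\theta}$. Hence on these arrangements $q$ is a polynomial of degree at most $r$ in the $N'_{t,\theta}$.

By Lemma 2.2(2), we can evaluate $L_{m,\kappa}[q^2]$ by replacing each $N'_{t,\theta}$ with the corresponding count. These counts are affine in $m$. So there is a polynomial $g_\kappa$ of degree at most $r$ such that
$$L_m[\mathbf 1_\kappa\,q^2]=W_\kappa(m)\,g_\kappa(m)^2\qquad\text{for all }m.\tag{4}$$

Now let $m\sim S$. Group the assignments $\kappa$ according to the label, or blank, that they give to each cell of $I$. The sum of $\mathbf 1_\kappa$ over a group is a product of at most $r$ cell functions. If a group uses a label outside $S^+$, then its total contribution to $L_m[q^2]$ is zero. This is Claim 3.4, which applies because $2d+r-1=\ell-1$. Therefore
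$$L_m[q^2]=\sum_{\kappa:\ \Lambda_\kappa\subseteq S^+}W_\kappa(m)\,g_\kappa(m)^2 .$$
Substituting into (2) and exchanging the sums, we find that $\widetilde{\mathbb E}[q^2]$ is a positive multiple of
$$\sum_\kappa\ \sum_{S\in\mathcal S:\ \Lambda_\kappa\subseteq S^+}8^{-|S|}\,\mathbb E_{m\sim S}\big[W_\kappa(m)\,g_\kappa(m)^2\big].$$
Every inner sum is nonnegative by Lemma 4.2. ∎

## 5 Lower Bounds for Monotone Circuits

A *local substitution* maps every variable of the formula to a $\{0,1\}$-valued cell function, and its twin to the complement, so that every axiom becomes a null function. The zero function counts as null.

**Lemma 5.1.** *No local substitution maps all polynomials $h_i$ and $q_j$ of an SoS refutation into $V_d$.*

*Proof.* Otherwise, substitute into the refutation and apply $\widetilde{\mathbb E}$. By Lemma 3.2, the left side is nonnegative and the right side is $-1$. ∎

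We describe a substitution by giving each gate an operation, two sources, and a *value* for each input $\alpha$. The sources and values may depend on the arrangement.

The variables for the operation and the sources are set accordingly, with fixed legal defaults for unused ones. We set $\mathsf{Out}_\alpha(v)$ to the value of $v$, and $\mathsf{In}_\alpha(v,j)$ to the value of the source of wire $j$. The structure and wire axioms then hold on every arrangement. It remains to check the gate and output axioms, and that every variable is a cell function. If $s$ exceeds the number of gates we need, we put constant gates at the beginning.

### 5.1 The Degree Lower Bound

Let $f_\sigma(\alpha)=f(\sigma,\alpha_{|\sigma|+1},\dots,\alpha_n)$. If $f$ is monotone, then $f_{\sigma0}\le f_{\sigma1}$, and so
$$f_\sigma(\alpha)=f_{\sigma0}(\alpha)\vee\big(\alpha_{|\sigma|+1}\wedge f_{\sigma1}(\alpha)\big).\tag{5}$$

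For a cell $c$, let $\mathrm{val}(c)=f_\sigma(\alpha)$ if $c$ has label $\sigma$, and $\mathrm{val}(c)=0$ if $c$ is blank. We suppress $\alpha$ in the notation.

Suppose that $c$ lies in a layer $t<T$. Let $z_b(c)=f_{\sigma^{(b)}}(\alpha)$ if $c$ has label $\sigma$ and its pointer $b$ is finite. Let $z_b(c)=0$ otherwise. Both $\mathrm{val}(c)$ and $z_b(c)$ depend only on the state of $c$. By the definition of pointers, on every arrangement,
$$\text{if pointer } b\text{ of }c\text{ equals }u\in[w],\text{ then }\ z_b(c)=\mathrm{val}(t+1,u).\tag{6}$$

Let $\xi_t$ be the input bit $\alpha_{t/\ell+1}$ if layer $t$ is branching, and the constant 1 otherwise. Whenever the state of $c$ is complete,
$$\mathrm{val}(c)=z_0(c)\vee\big(\xi_t\wedge z_1(c)\big).\tag{7}$$
For a blank cell both sides are zero. For a labelled cell this is (5) in a branching layer, and otherwise it follows from $z_0(c)=z_1(c)=\mathrm{val}(c)$.

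*Proof of Theorem 1.1.* We give each cell $c$ a gate $O_c$ with value $\mathrm{val}(c)$.

If $c$ lies in layer $T$, then $\mathrm{val}(c)$ does not depend on $\alpha$. We let $O_c$ be the OR of two copies of this constant.

If $c$ lies in a layer $t<T$, let $Z_b$ be the gate $O_{(t+1,u)}$ when $c$ has pointer $b$ equal to $u\in[w]$. Let $Z_b$ be the constant 0 otherwise. By (6), the source $Z_b$ has value $z_b(c)$. We use the two gates
$$A_c=\xi_t\wedge Z_1,\qquad O_c=Z_0\vee A_c ,$$
where $A_c$ is given the value $\xi_t\wedge z_1(c)$.

Order the gates from layer $T$ to layer 0, with $A_c$ before $O_c$. The last gate is $O_{\mathrm{root}}$, whose value is $f(\alpha)$. So the output axioms hold.

All variables belonging to $A_c$ and $O_c$ depend only on the state of $c$. The gate axioms of $A_c$, and those in layer $T$, hold on every arrangement. The gate axioms of the other $O_c$ become null functions by (7). We thus have a local substitution, and it maps every polynomial of gate degree at most $d$ into $V_d$.

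The construction uses at most $2(Tw+1)=O(n^2d^5\log^2d)$ gates. The theorem follows from Lemma 5.1. ∎

### 5.2 The Size Lower Bound

*Proof of Theorem 1.2.* We first make the wiring independent of the arrangement. For a cell $c$ in a layer $t<T$, let $y_{c,b,u}$ indicate that $c$ has pointer $b$ equal to $u$. Replace the source $Z_b$ of $c$ by the last gate $H_w$ of the following selector:
$$G_u=y_{c,b,u}\wedge O_{(t+1,u)}\quad(u\in[w]),\qquad H_1=G_1\vee G_1,\qquad H_u=H_{u-1}\vee G_u\quad(u\ge2).$$
The bit $y_{c,b,u}$ enters as a constant source, through a $\mathsf{ConstantValue}$ variable. Give $G_u$ the value $y_{c,b,u}\,z_b(c)$, and give $H_u$ the value $z_b(c)\sum_{u'\le u}y_{c,b,u'}$.

By (6), the new gate axioms hold on every arrangement. The gate $H_w$ has value $z_b(c)$, so the remaining axioms are as before.

Call this circuit the *template*. It has $O(Tw^2)$ gates, and only its $\mathsf{ConstantValue}$, $\mathsf{In}$ and $\mathsf{Out}$ variables depend on the arrangement. Each variable is a cell function, and the variables of one gate together depend on at most two cells.

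Next, replace every template gate by a pair of consecutive gates. Independently for each pair, choose one member uniformly to be *active*, and choose a uniform bit $\gamma$.

- The active member behaves as in the template, reading from the active members of earlier pairs.
- The other member is the gate $\gamma\vee\gamma$. All its $\mathsf{ConstantValue}$, $\mathsf{In}$ and $\mathsf{Out}$ variables equal $\gamma$.

Add one last gate that takes the OR of the active copy of $O_{\mathrm{root}}$ with itself. Its value is $f(\alpha)$. Every outcome of the random choices is a local substitution, and the number of gates is $O(Tw^2)=O(n^3d^9\log^4d)$.

Call a variable *live* if it is a $\mathsf{ConstantValue}$, $\mathsf{In}$ or $\mathsf{Out}$ variable of a gate in a pair, or the twin of one. All other variables become constants. Call a monomial *wide* if it has live variables from more than $d/2$ pairs. A monomial that is not wide is mapped into $V_d$.

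A given live variable becomes the constant 0 with probability at least $1/4$, namely when its gate is inactive and $\gamma$ has the appropriate value. These events are independent for different pairs. Hence a wide monomial survives with probability at most $(3/4)^{d/2}$.

If a refutation had size less than $(4/3)^{d/2}$, then some outcome would kill all its wide monomials. This contradicts Lemma 5.1. ∎

**Remark 5.2.** In both constructions, every AND gate has a constant or an input bit on its first wire. Theorems 1.1 and 1.2 therefore remain true if we add axioms requiring this. They thus cover monotone skew circuits, that is, monotone nondeterministic branching programs.

## 6 Lower Bounds for General Circuits

*Proof of Theorem 1.3.* Monotonicity was used only in (5). For an arbitrary function $f$, and every cell $c$ in a layer $t<T$ whose state is complete, we have
$$\mathrm{val}(c)=\big(\neg\xi_t\wedge z_0(c)\big)\vee\big(\xi_t\wedge z_1(c)\big).$$
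Use this identity in place of (7). The cell now needs one NOT gate and two AND gates in front of $O_c$. Give each of them the value of the corresponding subexpression, so that its gate axioms hold on every arrangement. The number of gates grows by at most a constant factor, and the rest of Section 5 is unchanged. ∎

## 7 Gate Degree Upper Bound for Formulas

Let $E_{v,j,u}=\mathsf{IsFromGate}(v,j)\,\mathsf{IsGate}(v,j,u)$. The system $\mathrm{Formula}_s(f)$ adds to $\mathrm{Circuit}_s(f)$ the axioms $E_{v,j,u}E_{v',j',u}=0$ for all $(v,j)\ne(v',j')$. The refutation below is Paterson's classical argument with formal complexity measures [Weg87], written in SoS.

*Proof of Proposition 1.4.* Write $\equiv$ for equality modulo the axioms, with multipliers of gate degree at most 3.

Consider a polynomial in the variables of at most two gates, and the Boolean assignments that satisfy the axioms involving only those gates. If the polynomial vanishes on these assignments, then it is $\equiv0$. Indeed, at each remaining Boolean point we can cancel its value by a multiple of a violated axiom times the indicator of that point. If the polynomial is nonnegative on these assignments, then it is $\equiv$ a square in the same variables, as we see by interpolating its square root.

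For a truth table $g$, let $\mu(g)$ be the least number of gates in a formula for $g$, truncated at $s+1$. Constants and input bits have $\mu=0$. In the monotone case we use monotone formulas, and put $\mu(g)=s+1$ if there is none.

Let $o_v$ and $i_{v,j}$ be the multilinear polynomials that evaluate $\mu$ on the tables $(\mathsf{Out}_\alpha(v))_\alpha$ and $(\mathsf{In}_\alpha(v,j))_\alpha$. We need four facts.

1. The polynomial $1+i_{v,1}+i_{v,2}-o_v$ is nonnegative under the axioms of gate $v$. So it is $\equiv$ a square.
2. We have $i_{v,j}\big(1-\sum_uE_{v,j,u}\big)\equiv0$ and $E_{v,j,u}(i_{v,j}-o_u)\equiv0$. Hence $i_{v,j}\equiv\sum_uE_{v,j,u}\,o_u$.
3. Put $X_u=1-\sum_{v,j}E_{v,j,u}$, and choose $h_u$ in the variables of gate $u$ with $h_u^2\equiv o_u$. The added axioms give $o_uX_u\equiv(h_uX_u)^2$.
4. The output axioms and the assumption on $f$ give $o_s\equiv s+1$.

By the first and third facts, the polynomial
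$$\sum_{v\le s}(1+i_{v,1}+i_{v,2}-o_v)+\sum_{u<s}o_uX_u$$
is $\equiv$ a sum of squares of polynomials of gate degree at most 2. By the second and fourth facts, it is $\equiv s-o_s\equiv-1$. ∎

## 8 Concluding Remarks

We have shown that SoS has no efficient proof of any superpolynomial monotone circuit lower bound. Three questions remain.

**Better Exponents.** We have not determined the optimal exponents. Does clique require degree $s^{1-o(1)}$, as slice functions do, or can SoS save a polynomial factor?

**Constant-Depth Circuits.** Our pseudo-circuits are deeper than the degree of the proof, so they say nothing about $\mathsf{AC}^0$. Does SoS prove in degree $\mathrm{poly}(n)$ that parity has no small constant-depth circuits?

**Dynamic Proofs.** Our argument is specific to static proofs. A dynamic system may be able to derive, one layer at a time, that a given label occurs somewhere, and then count the labels. Does the Lovász–Schrijver system have short proofs of the monotone lower bound for clique?

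## A On the CNF Encoding

The appendix of [AR23] gives a constant-width CNF version of $\mathrm{Circuit}_s(f)$. It replaces the axioms by clauses, and adds extension variables for the prefix ORs of the variables $\mathsf{IsInput}(v,j,\cdot)$ and $\mathsf{IsGate}(v,j,\cdot)$. Theorems 1.1–1.3 hold for this encoding with the same parameters.

To see this, regard the extension variables as belonging to gate $v$, and give them their intended values. They become functions of the state of the same cell in Section 5.1, and constants in Section 5.2.

Every clause then holds on every arrangement, except possibly the clauses that express the operation of a gate $O_c$. Those depend only on the state of $c$ and hold when it is complete, so their polynomial translations become null functions. The substitutions are therefore still local, and the proofs apply as written.
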